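\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}

\begin{document}

\title{The stopping redundancy of Reed--Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The stopping redundancy of a binary linear code is the least number of parity checks with which iterative decoding corrects every pattern of fewer than $d$ erasures, where $d$ is the minimum distance. Schwartz and Vardy introduced it in 2006 and raised the question of its value for the Reed--Muller codes $\RM(r,m)$. Etzion found this value for $r=m-2$. We find it whenever $\log m+\log\log m+K\le r\le m-3$, where $K$ is an absolute constant: it equals the dimension of the dual code. Thus no redundant check is needed. In contrast, for fixed $r\ge1$, the ratio of the stopping redundancy to the length tends to infinity. We also prove that the code of even sets of $\PG(2,2^h)$ has stopping redundancy $3^h+1$ for all large $h$.
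\end{abstract}

\section{Introduction}

All codes in this paper are binary and linear. We do not distinguish between a word and its support, so that words are sets of points and their sum is the symmetric difference $\triangle$. We write $\log$ for the logarithm to the base two and $\ln$ for the natural logarithm.

Let $C$ be a code of length $n$ and minimum distance $d$. A {\bf check set} for $C$ is a set $H$ of non-zero words spanning the dual code $C^\perp$, that is, the set of rows of a parity-check matrix. A set $A$ is a {\bf tangent} to a set $S$ if $|A\cap S|=1$. A non-empty set of points with no tangent in $H$ is a {\bf stopping set} of $H$. On the erasure channel, iterative decoding with $H$ fails exactly when the erased positions contain a stopping set (see \cite{Di}). The least size of a stopping set is the {\bf stopping distance} of $H$. It is at most $d$, since the non-zero words of $C$ are stopping sets.

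The {\bf stopping redundancy} $\rho(C)$, defined by Schwartz and Vardy \cite{SV}, is the least size of a check set with stopping distance $d$. Plainly $\rho(C)\ge R$, where $R=\dim(C^\perp)$ is the ordinary redundancy of $C$.

Now let $V=\F_2^m$. A $j$-flat is an affine subspace of $V$ of dimension $j$. The Reed--Muller code $\RM(r,m)$ consists of the polynomial functions $V\to\F_2$ of degree at most $r$. We always take $0\le r\le m-2$, and we put $c=m-r$. For this code,
\[
n=2^m,\qquad d=2^c,\qquad R=\sum_{i=0}^{c-1}\binom mi .
\]
Its words of weight $d$ are the $c$-flats. Its dual is $\RM(c-1,m)$, which is spanned by the $(r+1)$-flats. (See Chapter 13 of \cite{MS} for these facts.) Let $\rho(r,m)$ denote the stopping redundancy of $\RM(r,m)$.

Schwartz and Vardy gave a recursive construction which shows that
\begin{equation}\label{eq:SV}
\rho(r,m)\le\sum_{i=0}^{c-1}\binom{r+i}{i}2^i,
\end{equation}
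and asked whether this is the true value. Etzion \cite{Et} proved that it is for the extended Hamming codes, so that $\rho(m-2,m)=2m-1$. He also proved that it is not for $r=1$, by giving a smaller upper bound, still of order $m2^m$. Han and Siegel \cite{HS} and Han, Siegel and Vardy \cite{HSV} bounded $\rho(C)$ for general codes by choosing dual words at random. This method gives $R+O(\log n)$ when $d$ is bounded, but its bounds grow exponentially with $d$. We know of no exact determination of $\rho(r,m)$ for large $m$ and any $r$ with $1\le r\le m-3$. Our main result supplies one for all but $O(\log m)$ of these orders.

\begin{Theorem}\label{main}
There is an absolute constant $K$ such that
\[
\rho(r,m)=\sum_{i=0}^{m-r-1}\binom mi\qquad\text{whenever}\quad \log m+\log\log m+K\le r\le m-3 .
\]
In this range, the dual of $\RM(r,m)$ has a basis consisting of $(r+1)$-flats whose only stopping sets of size $\le5d/4$ are the minimum weight words of $\RM(r,m)$.
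\end{Theorem}

For instance, a long self-dual Reed--Muller code has stopping redundancy exactly $n/2$, while the right side of (\ref{eq:SV}) is $n^{3/2-o(1)}$. Theorem \ref{main} is deduced from part (a) of the next result, which holds for every order.

\begin{Theorem}\label{upper}
\begin{enumerate}
\item[(a)] There is an absolute constant $K_0$ such that $\RM(r,m)$ has a check set of size at most $\max\{R,\ K_0(r+1)cd\}$, consisting of $(r+1)$-flats, whose only stopping sets of size $\le 5d/4$ are the $c$-flats.
\item[(b)] $\rho(r,m)\le\max\{R,\ 2md^2\}$.
\end{enumerate}
\end{Theorem}

Our constants $K$ and $K_0$ are effective but enormous. Part (b) has no such defect. It shows, for example, that $\rho(r,m)=R$ if $m\ge255$ and $2m/3\le r\le m-3$.

By Etzion's theorem, the condition $r\le m-3$ in Theorem \ref{main} cannot be relaxed. A condition at the other end is needed as well:

\begin{Theorem}\label{lower}
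Let $r\ge1$.
\begin{enumerate}
\item[(a)] A check set for $\RM(r,m)$ which consists of $(r+1)$-flats and has stopping distance $d$ has more than $cd/4$ members.
\item[(b)] If $c$ exceeds an absolute constant, then $\rho(r,m)\ge\frac19\,d\ln c$.
\end{enumerate}
\end{Theorem}

Since $R<2^rd$, part (a) shows that a basis as in Theorem \ref{main} can exist (for $r\ge1$) only if $r>\log(m-r)-2$. So the term $\log m$ in that theorem is best possible for bases of minimum weight words. Part (b) allows arbitrary checks. It shows that $\rho(r,m)>R$ when $m$ is large and $1\le r\le\log\log m-4$, and that $\rho(r,m)$ is at least of order $n\log\log n$ for fixed $r\ge1$. We have not determined $\rho(r,m)$ for the orders below the range of Theorem \ref{main}.

The method also applies to the codes of projective planes. Let $q=2^h$, and let $C_q$ be the code whose words are the {\bf even sets} of $\PG(2,q)$, that is, the sets meeting every line in an even number of points. Its minimum distance is $q+2$. Its dual is spanned by the lines and has dimension $3^h+1$ (see \cite{AK}). The set of all lines has stopping distance $q+2$, and the upper bounds on $\rho(C_q)$ known to us are of order $q^2$ (see \cite{XF}).

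\begin{Theorem}\label{plane}
For all sufficiently large $h$, we have $\rho(C_q)=3^h+1$. This value is attained by a basis of $C_q^\perp$ consisting of lines.
\end{Theorem}

The plan of choosing checks at random and counting the surviving sets is that of \cite{HS} and \cite{HSV}. We use minimum weight checks only, and we make them linearly independent by the swap rounding technique of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ} (Lemma \ref{basis}). It then remains to show that very few small sets have few tangents. Isolating a point of a set by random affine equations is an idea of Valiant and Vazirani \cite{VV}. Their second moment argument needs the expected intersection to have size less than one, whereas we have to go up to $5/2$. The key fact here is Lemma \ref{key}: the proportion of tangents is at least a constant times $1/d$ times the distance to the nearest word of weight $0$ or $d$. It is an analogue, for tangents, of the estimate for odd intersections due to Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BK}, which we do not use. In the plane, its place is taken by a theorem of Sz\H onyi and Weiner \cite{SW}.

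Section 2 contains three general lemmas. Theorems \ref{upper} and \ref{main} are proved in Section 3, Theorem \ref{lower} in Section 4, and Theorem \ref{plane} in Section 5.

\section{General facts on bases and flats}

The first lemma is a form of the swap rounding of \cite{CVZ}. The use of concavity in such roundings goes back to Ageev and Sviridenko \cite{AS}. We give a full proof.

\begin{Lemma}\label{basis}
Let $E$ be a finite set of vectors spanning a space of dimension $R$, and suppose that a group of linear automorphisms of this space permutes $E$ transitively. Let $E_1,\ldots,E_s$ be subsets of $E$, and put $\mu_i=|E_i|/|E|$. If $N\ge R$ is an integer and $\sum_ie^{-N\mu_i}<1$, then $E$ has a spanning subset of size at most $N$ which meets every $E_i$.
\end{Lemma}

{\bf Proof:} Pick $N-R$ members of $E$ uniformly and independently, and add up $e^{-R\mu_i}$ over those $i$ for which $E_i$ contains none of them. The expected value of this sum is $\sum_i(1-\mu_i)^{N-R}e^{-R\mu_i}<1$. So some choice makes the sum less than 1. Discarding the sets met by this choice, we are reduced to the case $N=R$.

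For $x\in[0,1]^E$, put
\[
\Phi(x)=\sum_{i=1}^s\prod_{u\in E_i}(1-x_u).
\]
In this proof a basis means a basis contained in $E$, identified with its indicator vector in $[0,1]^E$. Averaging the images of one basis under the group, we see that the constant vector $x_u=R/|E|$ is a convex combination of bases. At this vector, $\Phi(x)\le\sum_ie^{-R\mu_i}<1$.

Among all convex combinations $x=\lambda_1B_1+\cdots+\lambda_lB_l$ of bases with $\Phi(x)<1$, take one with $l$ least. Then all $\lambda_j>0$ and the $B_j$ are distinct. Suppose $l\ge2$, and choose the combination so that $|B_1\setminus B_2|$ is least as well. Take $u\in B_1\setminus B_2$. Expand $u$ in the basis $B_2$, and then expand each member of $B_2$ in the basis $B_1$. Looking at the coefficient of $u$, we find $v\in B_2$ such that $v$ occurs in the expansion of $u$ and $u$ occurs in the expansion of $v$. Then $v\notin B_1$, and both $B_1\triangle\{u,v\}$ and $B_2\triangle\{u,v\}$ are bases. (This is the usual symmetric exchange property.)

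Let $z$ be the vector with $z_u=1$, $z_v=-1$ and all other entries zero. Making the exchange in $B_1$ alone moves $x$ to $x-\lambda_1z$. Making it in $B_2$ alone moves $x$ to $x+\lambda_2z$. As a function of $t$, each term of $\Phi(x+tz)$ is either affine or a non-negative multiple of $(1-x_u-t)(1-x_v+t)$. So $\Phi(x+tz)$ is concave, and one of the two moves does not increase $\Phi$. But either move decreases $|B_1\setminus B_2|$, a contradiction.

Hence $l=1$, and $x$ is a basis. Now $\Phi(x)$ is the number of sets $E_i$ disjoint from this basis. Being less than 1, it is zero. \hfill$\Box$

\medskip
The next lemma is the standard description of sets of nearly maximal additive energy. It goes back to Fournier \cite{Fo}.

\begin{Lemma}\label{energy}
Let $S\subseteq V$ have size $s>0$, and let $0<\beta\le1/20$. Suppose $x+y+z\in S$ for at least $(1-\beta^2)s^3$ triples $(x,y,z)\in S^3$. Then there is a flat $W$ with $|S\triangle W|\le5\beta s$.
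\end{Lemma}

{\bf Proof:} For $0<\alpha<1$, let $U_\alpha=\{v\in V:|S\setminus(S+v)|\le\alpha s\}$. Then $U_\alpha+U_{\alpha'}\subseteq U_{\alpha+\alpha'}$. Since $\sum_v|S\cap(S+v)|=s^2$, we have $|U_\alpha|\le s/(1-\alpha)$. The hypothesis says that $\sum_{x,y\in S}|S\setminus(S+x+y)|\le\beta^2s^3$. So $x+y\notin U_\beta$ for at most $\beta s^2$ pairs $(x,y)\in S^2$, and there is $x_0\in S$ with $|S\cap(x_0+U_\beta)|\ge(1-\beta)s$.

Let $v\in U_{4\beta}$. The sets $U_\beta$ and $v+U_\beta$ have at least $(1-\beta)s$ elements each, and both lie in $U_{5\beta}$, which has at most $4s/3$ elements. So they meet, and $v\in U_{2\beta}$. Thus $U_{2\beta}$ is closed under addition, and $W=x_0+U_{2\beta}$ is a flat. Finally, $|S\setminus W|\le\beta s$ and $|W\setminus S|\le s/(1-2\beta)-(1-\beta)s\le4\beta s$. \hfill$\Box$

\medskip
An affine function means a polynomial function $V\to\F_2$ of degree at most one; constants are allowed. It is classical that $\RM(r,m)$ has no weight strictly between $d$ and $3d/2$ (see \cite{KT}). The following lemma shows that the same gap occurs for sets without tangents.

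\begin{Lemma}\label{gap}
Let $j\ge1$, and let $T\subseteq V$ with $0<|T|<3\cdot2^{j-1}$. If $T$ is not a $j$-flat, then there are $j-1$ affine functions having exactly one common zero in $T$.
\end{Lemma}

{\bf Proof:} We use induction on $j$. Any two points form a 1-flat, so for $j=1$ we have $|T|=1$, as required. Let $j\ge2$, and suppose there are no such functions. Then $|T|\ge2$. Call the zero set in $T$ of an affine function a section of $T$. By induction, a non-empty section either is a $(j-1)$-flat or has at least $3\cdot2^{j-2}$ points. In both cases it has at least $2^{j-1}$ points.

Take an affine function $h$ which is not constant on $T$. It splits $T$ into two non-empty sections, and they cannot both have $3\cdot2^{j-2}$ or more points. So we may assume that $W=T\cap\{h=0\}$ is a $(j-1)$-flat. Put $T'=T\cap\{h=1\}$.

Suppose $T'$ meets two different translates of $W$. Then there is an affine function $g$ which vanishes on $W$ and is not constant on $T'$. The sections $T\cap\{g=1\}$ and $T\cap\{g+h=1\}$ are non-empty and partition $T'$. This gives $|T|\ge3\cdot2^{j-1}$, which is false. So $T'$ lies in one translate of $W$. As $|T'|\ge2^{j-1}$, it is the whole of this translate. Hence $T$ is a $j$-flat, a contradiction. \hfill$\Box$

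\section{Sets of small size}

We now estimate the number of tangent $(r+1)$-flats to a set of size at most $5d/4$. It is convenient to work with random equations instead of random flats.

\medskip
{\bf Notation:} Let $f_1,\ldots,f_{c-1}$ be independent, uniformly distributed affine functions on $V$, and let $Z$ be the set of their common zeros. For $S\subseteq V$, let $\tau(S)$ be the probability that $|Z\cap S|=1$. Let $\delta(S)$ be the least value of $|S\triangle W|$, where $W$ is empty or a $c$-flat.

\medskip
The values of a random affine function at affinely independent points are independent and uniform. Any three distinct points of $V$ are affinely independent. In particular, a given point lies in $Z$ with probability $2/d$, and these events are pairwise independent.

\begin{Lemma}\label{model}
The proportion of $(r+1)$-flats which are tangents to $S$ is at least $\tau(S)$.
\end{Lemma}

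{\bf Proof:} Fix $x\in S$. The proportion of $(r+1)$-flats through $x$ is $2/d$, which is also the probability that $x\in Z$. Given that $x\in Z$, the set $Z$ is a flat of dimension at least $r+1$. Choose an $(r+1)$-flat $Z'$ with $x\in Z'\subseteq Z$ uniformly. The distribution of $Z'$ is invariant under the stabiliser of $x$ in the affine group, so it is uniform on the $(r+1)$-flats through $x$. If $Z\cap S=\{x\}$ then $Z'\cap S=\{x\}$. So the proportion of $(r+1)$-flats meeting $S$ exactly in $x$ is at least the probability that $Z\cap S=\{x\}$. Now add over $x\in S$. \hfill$\Box$

\begin{Lemma}\label{crude}
If $0<|S|<d$, then $\tau(S)\ge1/(2d)$.
\end{Lemma}

{\bf Proof:} For $1\le j\le c$, let $T_j$ be the set of common zeros of $f_1,\ldots,f_{c-j}$ in $S$. Thus $T_c=S$ and $T_1=Z\cap S$. Let $j\ge2$, and suppose $T_j$ is given, with $0<|T_j|<2^j$. We claim that $0<|T_{j-1}|<2^{j-1}$ with probability at least $\frac12(1-2^{1-j})$.

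If $|T_j|<2^{j-1}$, this holds because a fixed point of $T_j$ survives with probability $1/2$. Otherwise the affine span of $T_j$ has dimension at least $j-1$, so the next function is non-constant on $T_j$ with probability at least $1-2^{1-j}$. It then splits $T_j$ into two non-empty parts, one of which has fewer than $2^{j-1}$ points. Either part is equally likely to be $T_{j-1}$. This proves the claim. Therefore $\tau(S)\ge2^{1-c}\prod_{i\ge1}(1-2^{-i})\ge1/(2d)$, since the product exceeds $1/4$. \hfill$\Box$

\begin{Lemma}\label{near}
If $\delta(S)\le d/32$, then $\tau(S)\ge\delta(S)/(8d)$.
\end{Lemma}

{\bf Proof:} Write $S=W\triangle J$, where $W$ is empty or a $c$-flat and $|J|=\delta(S)$. Fix $x\in J$. Let $G_x$ be the event $|Z\cap W|=2$ if $x\in W$, and the event $Z\cap W=\emptyset$ if $x\notin W$. We first show that, given $x\in Z$, the event $G_x$ has probability at least $1/8$.

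This is clear if $W$ is empty. So let $W=w+W_0$, where $W_0$ is a linear subspace. Given $x\in Z$, we have $Z=x+\ker L$ for a uniformly distributed linear map $L:V\to\F_2^{c-1}$. The probability that $L$ maps $W_0$ onto $\F_2^{c-1}$ is $\pi=\prod_{i=2}^c(1-2^{-i})$, and $1/2<\pi\le3/4$. If $x\in W$, then $G_x$ has probability $\pi$. If $x\notin W$, then $G_x$ says that $L(x+w)\notin L(W_0)$. Here $L(x+w)$ is uniform and independent of the restriction of $L$ to $W_0$. So $G_x$ has probability at least $(1-\pi)/2\ge1/8$.

Given $x\in Z$, the probability that $Z$ contains another point of $J$ is at most $2|J|/d\le1/16$. So, with probability at least $\frac2d\cdot\frac1{16}$, we have $Z\cap J=\{x\}$ and $G_x$ holds. When this happens, $Z\cap S=(Z\cap W)\triangle\{x\}$ is a single point. These events are disjoint for different $x\in J$, and the result follows. \hfill$\Box$

\begin{Lemma}\label{far}
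There is an absolute constant $\gamma_0>0$ such that $\tau(S)\ge\gamma_0$ whenever $|S|\le5d/4$ and $\delta(S)>d/32$.
\end{Lemma}

{\bf Proof:} Put $t=50$, $\eta=10^{-6}$, $\epsilon=2^{-t2^{t+1}}$ and $\gamma_0=\eta\epsilon$. A random affine function agrees on a set $T$ with a given affine function with probability at least $2^{-|T|}$. So Lemma \ref{gap} yields the following.
\begin{itemize}
\item[$(*)$] If $1\le j\le t$, $0<|T|<3\cdot2^{j-1}$ and $T$ is not a $j$-flat, then $j-1$ independent random affine functions have exactly one common zero in $T$ with probability at least $\epsilon$.
\end{itemize}
If $c\le t$, we apply $(*)$ with $j=c$ and $T=S$, and we are done.

So let $c>t$, and suppose $\tau(S)<\eta\epsilon$. Let $T$ be the set of common zeros of $f_1,\ldots,f_{c-t}$ in $S$. Put $\theta=2^{t-c}$. The mean of $|T|$ is $\lambda=\theta|S|$. Since $|S|\ge\delta(S)$, we have $2^t/32<\lambda\le\frac54\cdot2^t$. By pairwise independence, the variance of $|T|$ is at most $\lambda$. Chebyshev's inequality now shows that $T$ is empty with probability at most $32\cdot2^{-t}$, and that $|T|\ge3\cdot2^{t-1}$ with probability at most $20\cdot2^{-t}$. These two bounds add up to less than $\eta$. Applying $(*)$ to the remaining $t-1$ functions, we see that $T$ satisfies the hypothesis of $(*)$ for $j=t$ with probability at most $\tau(S)/\epsilon<\eta$. Therefore
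\begin{equation}\label{eq:flat}
T\text{ is a $t$-flat with probability at least }1-2\eta .
\end{equation}

We draw two conclusions from (\ref{eq:flat}). First, the bound on the variance gives $(1-2\eta)(\lambda-2^t)^2\le\frac54\cdot2^t$. Hence $|\lambda-2^t|\le2^{t/2+1}\le\eta2^t$, that is,
\begin{equation}\label{eq:size}
(1-\eta)d\le|S|\le(1+\eta)d .
\end{equation}
Second, for $X\subseteq V$ let $Q(X)$ be the number of ordered triples of distinct points of $X$ whose sum is in $X$. An affine function vanishing at $x,y,z$ also vanishes at $x+y+z$. So the mean of $Q(T)$ is $\theta^3Q(S)$. If $T$ is a $t$-flat, then $Q(T)=2^t(2^t-1)(2^t-2)\ge(1-\eta)2^{3t}$. From (\ref{eq:flat}) and (\ref{eq:size}) we get
\[
Q(S)\ge(1-3\eta)d^3\ge(1-6\eta)|S|^3 .
\]
So Lemma \ref{energy} applies with $\beta=1/200$. It gives a flat $W$ with $|S\triangle W|\le|S|/40\le d/32$. By (\ref{eq:size}), $d/2<|W|<2d$. Thus $W$ is a $c$-flat, and $\delta(S)\le d/32$, contrary to the hypothesis. \hfill$\Box$

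\begin{Lemma}\label{key}
There is an absolute constant $\gamma>0$ such that, for every $S\subseteq V$ with $|S|\le5d/4$, the proportion of $(r+1)$-flats which are tangents to $S$ is at least $\gamma\,\delta(S)/d$.
\end{Lemma}

{\bf Proof:} Since $\delta(S)\le|S|\le5d/4$, this follows from Lemmas \ref{model}, \ref{near} and \ref{far} with $\gamma=\min\{1/8,\ 4\gamma_0/5\}$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{upper}:} Let $E$ be the set of all $(r+1)$-flats. It spans the dual of $\RM(r,m)$, and the affine group permutes it transitively. For $S\subseteq V$, let $E_S$ be the set of tangents to $S$ in $E$, and put $\mu(S)=|E_S|/|E|$.

(a) Put $K_0=\lceil3/\gamma\rceil$ and $N=\max\{R,\ K_0(r+1)cd\}$. Consider the sets $S$ with $|S|\le5d/4$ and $\delta(S)\ge1$. They are the non-empty sets of size at most $5d/4$ other than the $c$-flats. The number of $c$-flats is
\[
2^r\prod_{i=0}^{c-1}\frac{2^m-2^i}{2^c-2^i}<2^{rc+r+2}.
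\]
So, for $j\ge1$, the number of sets with $\delta(S)=j$ is at most $2^{rc+r+2}\,2^{mj}\le2^{aj}$, where $a=rc+2r+c+2$. As $c\ge2$, we have $N\gamma/d\ge3(r+1)c\ge a+1$. Hence, by Lemma \ref{key},
\[
\sum_Se^{-N\mu(S)}\le\sum_{j\ge1}2^{aj}e^{-(a+1)j}<\sum_{j\ge1}2^{-j}=1 .
\]
Lemma \ref{basis} now gives a check set of at most $N$ flats which contains a tangent to each of these sets $S$.

(b) Put $N=\max\{R,\ 2md^2\}$, and consider the sets $S$ with $0<|S|<d$. There are at most $n^{d-1}$ of them. By Lemmas \ref{model} and \ref{crude}, $\sum_Se^{-N\mu(S)}\le2^{m(d-1)}e^{-md}<1$. Apply Lemma \ref{basis} again. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}:} A check set of size at most $R$ is a basis of the dual code. So, by Theorem \ref{upper} (a), it is enough to prove that
\begin{equation}\label{eq:need}
R\ge K_0(r+1)c\,2^c
\end{equation}
in the stated range, when $K$ is large enough. In this range $m\ge K$ and $c\ge3$. There are three cases.

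If $c=3$, then $R>m^2/2$, while the right side of (\ref{eq:need}) is less than $24K_0m$.

Next let $3\le c-1<m/2$. The sequence $\binom mi2^{-i}$ is log-concave in $i$. So, on the interval $3\le i\le\lfloor m/2\rfloor$, it is least at an end point. Its value at $i=3$ is of order $m^3$, and its value at $i=\lfloor m/2\rfloor$ is at least $2^{m/2}/(m+1)$. For large $m$, both exceed $2K_0m^2$. Thus $R\ge\binom m{c-1}\ge K_0m^22^c$, which implies (\ref{eq:need}).

Finally let $c-1\ge m/2$. Then $R\ge2^{m-1}$, and it suffices to have $2^r/(r+1)\ge2K_0m$. The function $2^x/(x+1)$ is increasing for $x\ge1$. At $x=\log m+\log\log m+K$, we have $2^x=2^Km\log m$ and $x+1\le(K+3)\log m$. So it suffices that $2^K\ge2K_0(K+3)$. \hfill$\Box$

\medskip
{\bf Remark:} The example given after Theorem \ref{upper} is checked in the same way. Let $m\ge255$ and $3\le c\le m/3$. If $c=3$, then $R=1+m(m+1)/2\ge128m=2md^2$. Otherwise it suffices, by log-concavity, to have $\binom mi\ge2m\,4^{i+1}$ at $i=3$ and at $i=\lfloor m/3\rfloor$. The first is immediate, and the second follows from $\binom{3i}i\ge(27/4)^i/(3i+1)$.

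\section{Codes of small order}

In this section $r\ge1$, and $H$ is a check set for $\RM(r,m)$ with stopping distance $d$. Both of our lower bounds come from the sets obtained by deleting a point from a $c$-flat.

\begin{Lemma}\label{pair}
If $W$ is a $c$-flat and $x\in W$, then some member of $H$ meets $W$ in $x$ and exactly one further point.
\end{Lemma}

{\bf Proof:} The set $W\setminus\{x\}$ has size $d-1$, so it has a tangent $A\in H$. As $W$ is a word of the code, $|A\cap W|$ is even. So $x\in A$. \hfill$\Box$

\medskip
Since $r\ge1$, we may fix a $(c+1)$-flat $V'$. Let $H'$ be the family of non-empty intersections of members of $H$ with $V'$. Each $A\in H'$ meets every hyperplane of $V'$ in an even number of points. So $|A|$ is even and different from 2, and hence $|A|\ge4$.

\medskip
{\bf Notation:} For $A\in H'$, let $k(A)$ be the dimension of the space of restrictions to $A$ of affine functions. For $x\in V'$, let $X_x$ be the space of affine functions on $V'$ vanishing at $x$. It has dimension $c+1$. For $g\in X_x$, say that $A$ {\bf serves} $(x,g)$ if the zeros of $g$ in $A$ are $x$ and exactly one further point. Let $H_x$ be the set of those $A\in H'$ which serve $(x,g)$ for some $g$.

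\medskip
By Lemma \ref{pair}, every pair $(x,g)$ with $0\ne g\in X_x$ is served by a member of $H_x$.

\begin{Lemma}\label{serve}
Let $A\in H'$ and $k=k(A)$. Then $A\in H_x$ for at most $2k$ points $x$. For each $x$, the proportion of $g\in X_x$ such that $A$ serves $(x,g)$ is at most $k2^{1-k}$.
\end{Lemma}

{\bf Proof:} Form the graph on $A$ in which $\{x,y\}$ is an edge if its indicator function is the restriction of an affine function. The indicators of the edges of a forest are linearly independent. So every forest in this graph has at most $k$ edges. It follows that at most $2k$ vertices are non-isolated, and that every vertex has degree at most $k$.

If $A$ serves $(x,g)$, then the restriction of $g+1$ to $A$ is the indicator of an edge at $x$. This proves the first statement, and shows that there are at most $k$ possibilities for the restriction of $g$. For $x\in A$, the restrictions to $A$ of the members of $X_x$ form a space of dimension $k-1$. So each possibility accounts for a proportion $2^{1-k}$ of $X_x$. \hfill$\Box$

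\begin{Lemma}\label{weight}
If $c$ is sufficiently large, then $\sum_{A\in H_x}1/k(A)\ge\frac19\ln c$ for every $x\in V'$.
\end{Lemma}

{\bf Proof:} Call this sum $w$. We may assume that $w\le\ln c$. For an integer $l\ge1$, let $a_l$ be the number of $A\in H_x$ with $k(A)\le l$. We claim that $a_l>l/4$ when $\sqrt c\le l\le c$.

Suppose not. In each of these $a_l$ sets choose two points other than $x$. The members of $X_x$ vanishing at all the chosen points form a subspace of codimension at most $l/2$. This subspace is non-zero, so its non-zero members $g$ make up a proportion at least $2^{-l/2-1}$ of $X_x$. Such a pair $(x,g)$ can only be served by a set $A$ with $k(A)>l$. Since $k^22^{-k}$ is decreasing for $k\ge3$, Lemma \ref{serve} gives
\[
2^{-l/2-1}\le\sum_{A\in H_x,\ k(A)>l}k(A)2^{1-k(A)}\le w\,l^22^{1-l}\le(2\ln l)\,l^22^{1-l}.
\]
This is false for large $l$, and the claim follows. Therefore
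\[
w=\sum_{l\ge1}\frac{a_l}{l(l+1)}\ge\sum_{\sqrt c\le l\le c}\frac1{4(l+1)}=\frac18\ln c-O(1),
\]
which is at least $\frac19\ln c$ for large $c$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{lower}:} (a) Let $H$ consist of $(r+1)$-flats. Suppose a point $x$ lies on at most $c/2$ of them. Choose two points other than $x$ on each of these flats. Some $c$-flat $W$ contains $x$ and all the chosen points. Then every member of $H$ through $x$ meets $W$ in at least three points, contrary to Lemma \ref{pair}. So every point lies on more than $c/2$ members of $H$. Counting incidences, $2^{r+1}|H|>2^mc/2$, that is, $|H|>cd/4$.

(b) Add the inequality of Lemma \ref{weight} over the $2d$ points $x$ of $V'$. By Lemma \ref{serve}, each member of $H'$ contributes at most 2 to the left side. So $2|H|\ge2|H'|\ge\frac29\,d\ln c$. \hfill$\Box$

\section{The projective plane}

Let $q=2^h>16$ and $n=q^2+q+1$. We use the following result, which is Theorem 1.1 of Sz\H onyi and Weiner \cite{SW}.

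\begin{Theorem}\label{SW}
Let $S$ be a set of points of $\PG(2,q)$, and let $b$ be the number of lines meeting $S$ in an odd number of points. If $b<(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)$, then there is a (possibly empty) even set $W$ with $|S\triangle W|=\lceil b/(q+1)\rceil$.
\end{Theorem}

\begin{Lemma}\label{pencil}
Let $0<|S|\le q+1$, and suppose that at most $q^{3/2}/2$ lines are tangents to $S$. Then there is a point $x$ such that all but at most $2\sqrt q$ of the lines through $x$ are tangents to $S$.
\end{Lemma}

{\bf Proof:} Put $s=|S|$, and let $t_i$ be the number of lines containing exactly $i$ points of $S$. We have $\sum it_i=s(q+1)$ and $\sum i(i-1)t_i=s(s-1)$. So $\sum i(i-2)t_i<0$, and hence $3\sum_{i\ge3}t_i<t_1$. Thus $b\le4t_1/3\le2q^{3/2}/3$, and Theorem \ref{SW} applies. It gives $S=W\triangle J$, where $W$ is an even set and $|J|\le\sqrt q$.

If $W$ is empty, then $s\le\sqrt q$, and any $x\in S$ will do. Otherwise $|W|\ge q+2>s$, and we take $x\in W\setminus S$. Each of the $q+1$ lines through $x$ contains another point of $W$. Since $|W|\le q+1+\sqrt q$, at most $\sqrt q$ of them contain more than one other point of $W$. Also, at most $\sqrt q$ of them contain a point of $J$ other than $x$. Every remaining line through $x$ is a tangent to $S$. \hfill$\Box$

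\medskip
{\bf Proof of Theorem \ref{plane}:} We apply Lemma \ref{basis} to the set $E$ of all lines, with $N=R=3^h+1$. The collineation group is transitive on $E$. We prescribe two kinds of subsets of $E$.
\begin{enumerate}
\item[(i)] For each $S$ with $0<|S|\le q+1$ having more than $q^{3/2}/2$ tangent lines, take the set of these lines. There are at most $n^{q+1}$ such sets.
\item[(ii)] For each point, and each choice of $\lfloor2\sqrt q\rfloor$ lines through it, take the set of the other lines through it. There are at most $n^{2\sqrt q+1}$ such sets, and each has at least $q/2$ members.
\end{enumerate}
Since $\log3>1.58$ and $n\le2q^2$, we have $R/n\ge q^{-0.42}/2$. So the sum in Lemma \ref{basis} is at most
\[
n^{q+1}\exp(-q^{1.08}/4)+n^{2\sqrt q+1}\exp(-q^{0.58}/4),
\]
which is less than 1 for large $q$. Hence some basis of $C_q^\perp$ consisting of lines meets all the prescribed sets. By Lemma \ref{pencil}, it contains a tangent to every non-empty set of at most $q+1$ points. So its stopping distance is $q+2$. \hfill$\Box$

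\end{document}
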